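\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand\theenumi\labelenumi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\metric}{\mathsf{d}}
\newcommand{\topo}{\operatorname{top}}
\newcommand{\per}{\operatorname{per}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks
\numberwithin{equation}{section}

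\subjclass[2020]{37C20, 37B40, 34A12, 35Q49}
\keywords{Topological entropy, Time-periodic velocity fields, Osgood continuity, Closing lemma, Averaging}

\title[Maximal entropy growth for velocity fields]{Entropy generically grows at the maximal rate for non-Lipschitz velocity fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\omega$ be a non-Lipschitz Osgood modulus and $1\le p\le\infty$. We show that infinite topological entropy is Baire generic in the full space of time-periodic velocity fields of class $L^p_tC_\omega$, in which smooth fields are not dense. Along a sequence of scales $r\to0$, the entropy of a generic field at scale $r$ is of order $\omega(r)/r$, which is the largest possible order.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the complexity of the solutions of
\begin{equation}\label{eq:ode}
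 \dot x(t)=b(t,x(t)),
\end{equation}
where $b\colon\R\times\T^d\to\R^d$, $d\ge2$, has period one in time. When solutions are unique they form a flow $X^b_t$, and their complexity is measured by the topological entropy of $X^b_1$. Lipschitz maps have finite entropy \cite{Ito70,Bow71}. In contrast, Yano \cite{Yan80} showed that a generic homeomorphism has infinite entropy, and de Faria, Hazard and Tresser \cite{FHT21} obtained the same conclusion in the H\"older closure of the bi-Lipschitz homeomorphisms. For velocity fields, Johansson and Mescolini \cite{JM26} proved that infinite entropy is generic in $L^1_{\per}c_\omega$, where $\omega$ is a non-Lipschitz Osgood modulus and $c_\omega$ is the closure of the smooth fields in the space $C_\omega$ of all $\omega$-continuous fields.

The space $L^1_{\per}c_\omega$ is nowhere dense in $L^1_{\per}C_\omega$, so their theorem leaves open the behavior of a typical $\omega$-continuous field. We settle this question, and we also determine how fast the entropy diverges. By a \emph{non-Lipschitz modulus} we mean a continuous, nondecreasing, concave $\omega\colon\R_+\to\R_+$ with
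\begin{equation}\label{eq:modulus}
 \omega(0)=0\quad\text{and}\quad\Lambda(s)\coloneqq\frac{\omega(s)}{s}\to\infty\quad\text{as }s\to0.
\end{equation}
It is \emph{Osgood} if $\int_0^1ds/\omega(s)=\infty$, in which case solutions of \eqref{eq:ode} are unique. We will only need the weaker condition
\begin{equation}\label{eq:weak}
 \liminf_{s\to0}\frac{\omega(s)}{s^\alpha}=0\quad\text{for some }\alpha>0,
\end{equation}
which holds for every Osgood modulus (with $\alpha=1/2$) and for every H\"older modulus. We write $h(b,r)$ for the exponential growth rate of the number of solutions of \eqref{eq:ode} that can be told apart at resolution $r$ (see Section~\ref{sec:entropy}). If $b$ generates a flow, then $h(b,r)$ increases to $h_{\topo}(X_1^b)$ as $r$ decreases to $0$. The function spaces are defined in Subsection~\ref{subsec:notation}.

\begin{theorem}\label{thm:main}
Let $1\le p\le\infty$ and let $\omega$ be a non-Lipschitz modulus satisfying \eqref{eq:weak}. Every $b\in L^p_{\per}C_\omega$ satisfies $h(b,r)\le c(d)\|b\|_1\,\omega(r)/r$ for all $r>0$, and there is a residual set $\mathcal X\subseteq L^p_{\per}C_\omega$ such that
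\begin{equation}\label{eq:rate}
 \limsup_{r\to0}\frac{h(b,r)}{\omega(r)/r}>0
\end{equation}
for all $b\in\mathcal X$. In particular, for every non-Lipschitz Osgood modulus, $h_{\topo}(X_1^b)=\infty$ for all $b\in\mathcal X$.
\end{theorem}

In the smaller space considered in \cite{JM26}, the Osgood condition can be dropped altogether, and the rate $\omega(r)/r$ is just missed.

\begin{theorem}\label{thm:little}
Let $1\le p\le\infty$ and let $\omega$ be any non-Lipschitz modulus. Every $b\in L^p_{\per}c_\omega$ satisfies $h(b,r)=o(\omega(r)/r)$ as $r\to0$. Given a positive function $\phi(r)=o(\omega(r)/r)$, every $b$ in a residual subset of $L^p_{\per}c_\omega$ generates a flow, has $h_{\topo}(X^b_1)=\infty$, and satisfies $\limsup_{r\to0}h(b,r)/\phi(r)=\infty$.
\end{theorem}

Our last result shows that three natural strengthenings of Theorem~\ref{thm:main} are false. The set $\mathcal X$ cannot be taken open and dense, the upper limit cannot be replaced by a lower limit, and the dependence on time cannot be removed in any dimension.

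\begin{theorem}\label{thm:sharp}
Let $1\le p\le\infty$ and let $\omega$ be a non-Lipschitz modulus.
\begin{enumerate}
\item Suppose that $\omega(s)=O(s^\alpha)$ as $s\to0$ for some $\alpha>1/2$. Then the fields generating a flow with finite entropy are dense in $L^p_{\per}C_\omega$. Given $\phi$ with $\lim_{r\to0}\phi(r)=\infty$, every $b$ in a residual subset of $L^p_{\per}C_\omega$ generates a flow and satisfies $\liminf_{r\to0}h(b,r)/\phi(r)=0$.
\item Suppose that $\omega$ is Osgood. Then $C_\omega$ contains a nonempty open set of autonomous fields $b$ with $h_{\topo}(X^b_1)=0$.
\end{enumerate}
\end{theorem}

As in \cite{Yan80,FHT21,JM26}, we create a periodic orbit and place a stable horseshoe along it. In \cite{JM26} the field is first made constant in space near the orbit. This is not a small perturbation in $C_\omega$, where the oscillation of $b$ may exceed that of every admissible perturbation at every point and every scale. Instead of removing this oscillation, we average it out by shaking the orbit with small velocity (Section~\ref{sec:averaging}). Averaging also gives the closing lemma for $p=\infty$ (Section~\ref{sec:closing}). A perturbation of size $a$ only produces entropy of order $a\,\omega(r)/r$, which is not enough for \eqref{eq:rate}. We therefore install horseshoes of a fixed strength along a dense countable family of closed curves, and then steer a periodic orbit of any nearby field onto one of them (Section~\ref{sec:proof}).

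\begin{remark}
Theorems~\ref{thm:main}, \ref{thm:little} and \ref{thm:sharp}(i) hold, with the same proofs, in the subspaces of divergence-free fields. Indeed, we only modify a field by mollifying it, by setting it to zero at some times, or by adding a divergence-free field.
\end{remark}

\begin{remark}
Let $\omega(s)=s\log(1/s)$ near $0$. The maps $X^b_t$, $t\in[0,1]$, are then uniformly H\"older, so in \eqref{eq:comparison} below one can take $\delta(r)$ to be a power of $r$. Hence the upper metric mean dimension \cite{LW00} of $X^b_1$, namely $\limsup_{r\to0}h(X_1^b,r)/\log(1/r)$, is positive for generic $b\in L^p_{\per}C_\omega$ and zero for every $b\in L^p_{\per}c_\omega$. For generic homeomorphisms it equals $d$, see \cite{CRV22}.
\end{remark}

\begin{remark}
We do not know whether \eqref{eq:weak} can be removed from Theorem~\ref{thm:main}. It fails, for instance, for $\omega(s)=1/\log(1/s)$. For non-Osgood moduli not covered by Theorem~\ref{thm:sharp}(i), the quantity in \eqref{eq:rate} counts all solutions of \eqref{eq:ode}, and we do not claim that they are generically unique.
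\end{remark}

The full space is the one that occurs in fluid dynamics. Two-dimensional Euler solutions with bounded vorticity have velocities that are log-Lipschitz uniformly in time \cite{Yud63}, and in general these do not belong to the corresponding space $c_\omega$. The idea that a spatially constant forcing can average out a rough field comes from the theory of regularization by noise \cite{CG16,Ger23,GG25}. Colombo, Hess-Childs and Rowan \cite{CHR26} exploit a related sweeping effect for random H\"older fields, and they point out that the lack of smooth approximations is an obstacle to Baire category arguments in H\"older spaces. An Osgood modulus need not be dominated by any H\"older modulus, and we prove an elementary averaging lemma at a single scale which covers this case. We rely on a theorem of Galeati and Gerencs\'er \cite{GG25} in two places: Theorem~\ref{thm:sharp}(i) is a short consequence of it, and so is one case of the closing lemma for $p=\infty$.

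\subsection{Notation}\label{subsec:notation}
The distance on $\T^d=\R^d/\Z^d$ is $\metric$, and curves and fields are identified with their lifts to $\R^d$. We set $B_\rho=\{y\in\R^d:|y|\le\rho\}$. Constants $c(d)$ depend only on $d$, and constants $C$ only on $d$ and $\omega$. For $f\colon\T^d\to\R^d$ let
\[
 \osc_rf=\sup_{\metric(x,y)\le r}|f(x)-f(y)|,\qquad[f]_\omega=\sup_{r>0}\frac{\osc_rf}{\omega(r)},\qquad\|f\|_\omega=\|f\|_{C^0}+[f]_\omega,
\]
and $C_\omega=\{f:\|f\|_\omega<\infty\}$. The Banach space $L^p_{\per}C_\omega$ consists of the Borel fields $b\colon\R\times\T^d\to\R^d$ of period one in time for which
\[
 \|b\|_p\coloneqq\big\|\,t\mapsto\|b(t,\cdot)\|_\omega\big\|_{L^p(0,1)}<\infty,
\]
and $L^1_{\per}C^0$ is defined in the same way. A field is \emph{uniformly Lipschitz} if it is bounded and Lipschitz in space, uniformly in time, and $L^p_{\per}c_\omega$ is the closure of these fields in $L^p_{\per}C_\omega$. For $p<\infty$, truncation and mollification show that $b\in L^p_{\per}C_\omega$ lies in this closure exactly when $b(t,\cdot)\in c_\omega$ for a.e.\ $t$. For $p=1$ this is the space of \cite{JM26}.

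By concavity $\Lambda$ is nonincreasing, and $\omega(us)\le u\,\omega(s)$ for $u\ge1$. Consequently, for $0<\rho\le1$,
\begin{equation}\label{eq:bump}
 \|f\|_{C^0}\le A\rho\ \text{ and }\ \Lip f\le A\quad\Longrightarrow\quad\|f\|_\omega\le\frac{CA}{\Lambda(\rho)}.
\end{equation}

\section{Entropy at a given scale}\label{sec:entropy}
A \emph{trajectory} of $b\in L^1_{\per}C^0$ is an absolutely continuous solution of \eqref{eq:ode}. At least one trajectory passes through each point $(t,x)$, and we say that $b$ \emph{generates a flow} if there is always exactly one. The Arzel\`a--Ascoli theorem gives the following compactness property.
\begin{itemize}
\item[(C)] If $b_j\to b$ in $L^1_{\per}C^0$ and $x_j$ is a trajectory of $b_j$ on a fixed compact interval, then a subsequence of $(x_j)$ converges uniformly to a trajectory of $b$.
\end{itemize}
In particular, a flow is automatically continuous and consists of homeomorphisms.

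\begin{definition}[Entropy at scale $r$]
Let $\mathcal N_n(b,r)$ be the least number of subsets of $C([0,n];\T^d)$ of diameter less than $r$ needed to cover the set of trajectories of $b$ on $[0,n]$. By periodicity $\mathcal N_{n+n'}\le\mathcal N_n\mathcal N_{n'}$, so we may define
\[
 h(b,r)=\lim_{n\to\infty}\frac1n\log\mathcal N_n(b,r)=\inf_{n\ge1}\frac1n\log\mathcal N_n(b,r).
\]
\end{definition}

Part (ii) of the next lemma is the classical argument behind Orlicz's generic uniqueness theorem \cite{Orl32}, and part (iv) adapts the bound of \cite{Ito70,Bow71}.

\begin{lemma}\label{lemma:entropy}
The following hold in $L^1_{\per}C^0$.
\begin{enumerate}
\item For each $r>0$, the function $b\mapsto h(b,r)$ is upper semicontinuous.
\item The fields generating a flow form a $G_\delta$ set.
\item If $b$ generates a flow, then $\lim_{r\to0}h(b,r)=h_{\topo}(X^b_1)$.
\item $h(b,r)\le c(d)\,r^{-1}\int_0^1\osc_rb(t,\cdot)\,dt$.
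\end{enumerate}
\end{lemma}

\begin{proof}
(i) Enlarge the sets of an optimal cover to open sets of diameter less than $r$. By (C) they cover the trajectories of all nearby fields. Hence each $\mathcal N_n(\cdot,r)$ is upper semicontinuous, and so is the infimum defining $h(\cdot,r)$.

(ii) By (C), the fields having two trajectories on $[0,1]$ that meet at one time and are at distance at least $1/j$ at another form a closed set. The union of these sets over $j\ge1$ consists of the fields that do not generate a flow.

(iii) Define $h(X^b_1,r)$ like $h(b,r)$, but measuring distances only at the times $0,\dots,n-1$. Then $h(X^b_1,r)\to h_{\topo}(X^b_1)$ as $r\to0$, see \cite[Section 2.5]{BS02}. Choose $\delta(r)\in(0,r)$ such that $\metric(x,y)<\delta(r)$ implies $\metric(X^b_t(x),X^b_t(y))\le r/2$ for all $t\in[0,1]$. The statement follows from
\begin{equation}\label{eq:comparison}
 h(X^b_1,r)\le h(b,r)\le h(X^b_1,\delta(r)).
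\end{equation}

(iv) Let $A=\int_0^1\osc_rb\,dt$. Divide $[0,n]$ into at most $4nA/r+1$ intervals, on each of which $\int\osc_rb\,dt\le r/4$. Two trajectories at distance at most $r/2$ at the start of such an interval stay within $3r/4$ of each other throughout it. A subset of $\T^d$ of diameter at most $3r/4$ is a union of $c(d)$ sets of diameter at most $r/2$. Starting from a partition of $\T^d$ into sets of diameter at most $r/2$ and subdividing after each interval, we get $\mathcal N_n(b,r)\le c(d,r)\,c(d)^{4nA/r+1}$.
\end{proof}

\section{A stable building block}\label{sec:block}
We give a criterion for large entropy which asks for closeness to a model field only after integration in time.

By the Poincar\'e lemma, a smooth divergence-free field on $\R^d$ is the divergence of an antisymmetric matrix field depending linearly on it. Cutting off this potential makes the field compactly supported, keeps it divergence-free, and leaves it unchanged on a given ball. We apply this to three fields. Let $Q=[-1,1]^d$.
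\begin{itemize}
\item For $e\in\R^d$, the \emph{translation} $P[e]$ equals $e$ on $B_1$, is supported in $B_2$, and is linear in $e$.
\item The \emph{saddle} $V$ is a cutoff of $((d-1)y_1,-y_2,\dots,-y_d)$.
\item The \emph{fold} $U(s,y)$ is smooth, has period one in $s$, satisfies $U(s,0)=0$, and its time-one map on $Q$ is the H\'enon-type map
\[
 \Psi(y)=\big(\psi(y_1)-2^{d-1}y_2,\ y_1/2,\ y_3/2,\dots,y_d/2\big).
\]
Here $\psi$ is smooth, $\psi(0)=0$, $\psi(\pm1)=2^d$, and $\psi=-2^d$ on $[1/4,3/4]$.
\end{itemize}
The field $U$ exists because $\Psi$ is a matrix in $SL_d(\R)$ followed by the shear $z\mapsto z+(\psi(2z_2),0,\dots,0)$, and both are smoothly isotopic to the identity through volume-preserving diffeomorphisms fixing $0$. We cut off $U$ and $V$ outside a ball containing, for $s\in[0,1]$, all trajectories of $U$ and of $\mu V$, $0<\mu\le1$, that start in $Q$. We fix $K=K(d)\ge1$ such that these trajectories stay in $B_{K-1}$ and $U,V$ are supported in $B_K$.

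A \emph{loop} of period $N\in\{1,2,\dots\}$ is an $N$-periodic Lipschitz curve $\Gamma\colon\R\to\T^d$ whose \emph{strands} $\Gamma(t),\dots,\Gamma(t+N-1)$ are distinct for every $t$. A radius $r$ is \emph{admissible} for $\Gamma$ if $Kr\le1/4$ and the strands are always more than $2Kr$ apart. Given an integer $m\ge1$, a \emph{window} is an interval $I=[t_I,t_I+1/m]$ with $t_I\in\frac1m\Z$. On $I$ we use the time variable $s\in[0,1]$ defined by $t=t_I+s/m$. For a field $f$ and a continuous curve $\Gamma$ we set
\[
 f^{\Gamma,I}(s,y)=\frac{f(t,\Gamma(t)+ry)-f(t,\Gamma(t))}{mr}.
\]
If $\Gamma$ is a trajectory of $f$, then $\Gamma(t)+ry(s)$ is a trajectory of $f$ on $I$ if and only if $y'=f^{\Gamma,I}(s,y)$. Finally, for $E\colon[0,1]\times\R^d\to\R^d$ we define the seminorm
\[
 \|E\|_{K,M}=\sup\left\{\Big|\int_0^sE(u,y(u))\,du\Big|:\ s\in[0,1],\ y\colon[0,1]\to B_K,\ \Lip y\le M\right\},
\]
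and we define $\|E\|_{M,M}$ in the same way with $B_M$ in place of $B_K$.

\begin{lemma}\label{lemma:horseshoe}
There is $c_0=c_0(d)\in(0,1)$ with the following property. Let the loop $\Gamma$ be a trajectory of $v\in L^1_{\per}C^0$, let $r$ be admissible, and let $m\ge1$, $M>0$, $\mu\in(0,1]$. Suppose that for each window $I$ we have $|v^{\Gamma,I}|\le M$ on $[0,1]\times B_K$ and
\[
 \|v^{\Gamma,I}-U\|_{K,M}\le c_0\qquad\text{or}\qquad\|v^{\Gamma,I}-\mu V\|_{K,M}\le c_0\mu.
\]
Suppose also that the first alternative holds for at least half of the windows in a period of $\Gamma$. Then $h(w,r/2)\ge m/3$ for all $w$ in a neighborhood of $v$ in $L^1_{\per}C^0$.
\end{lemma}

\begin{proof}
Call $I$ a fold window if the first alternative holds, and a saddle window otherwise. Let $y'=v^{\Gamma,I}(s,y)$ with $y(0)\in Q$. As long as $y$ stays in $B_K$ it is $M$-Lipschitz. By Gr\"onwall's inequality it then stays within $c(d)c_0$ of the trajectory of $U$ from $y(0)$ in a fold window, and within $c(d)c_0\mu$ of that of $\mu V$ in a saddle window. We choose $c_0$ with $c(d)c_0\le1/4$, so that $y$ never leaves $B_K$. Put $\Pi=\R\times(-1,1)^{d-1}$. From the formula for $\Psi$ and the inequalities $e^{-\mu}+\mu/4<1<e^\mu-\mu/4$ we obtain:
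\begin{itemize}
\item in a fold window, $y(1)\in\Pi$, with $y_1(1)>1$ if $|y_1(0)|=1$, and $y_1(1)<-1$ if $y_1(0)\in[1/4,3/4]$;
\item in a saddle window, $y(1)\in\Pi$, with $\pm y_1(1)>1$ if $y_1(0)=\pm1$.
\end{itemize}
These are finitely many conditions, each saying that trajectories starting in a compact set end in an open set. By (C), they also hold for the trajectories of every $w$ in an open neighborhood of $v$, written in the coordinate $y=(x-\Gamma(t))/r$. By mollification and Lemma~\ref{lemma:entropy}(i), it suffices to treat those $w$ in this neighborhood that generate a flow. For such $w$ the map $y(0)\mapsto y(1)$ of each window is continuous.

We now use the crossing argument of \cite{Yan80}. Call a path in $Q$ \emph{horizontal} if it joins the faces $y_1=\pm1$. In a saddle window, the image of a horizontal path lies in $\Pi$ and joins $\{y_1<-1\}$ to $\{y_1>1\}$, so it has a horizontal subpath. In a fold window, the same reasoning gives two subpaths with horizontal images, one in $\{y_1\le1/4\}$ and one in $\{y_1\ge3/4\}$. Let $N$ be the period of $\Gamma$. By induction, every choice between these two parts of $Q$ at the starts of the fold windows in $[0,nN]$ is realized by a trajectory of $w$. For two different choices, the first coordinates of the trajectories differ at some time by a number in $[r/2,2r]$. Since $2r\le1/2$, their distance in $\T^d$ is then at least $r/2$. Hence $\mathcal N_{nN}(w,r/2)\ge2^{nNm/2}$, and $h(w,r/2)\ge\frac m2\log2\ge m/3$.
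\end{proof}

From now on, the number of windows is determined by $r$ and by a parameter $a\in(0,1]$ through
\begin{equation}\label{eq:m}
 m=\lceil a\Lambda(r)\rceil.
\end{equation}
We always take $r$ so small that $a\Lambda(r)\ge1$. Then $a\,\omega(r)\le mr\le2a\,\omega(r)$, and hence
\begin{equation}\label{eq:rescaledbound}
 |f^{\Gamma,I}(s,y)|\le\frac Ka\,[f(t,\cdot)]_\omega\qquad\forall y\in B_K.
\end{equation}
If $r$ is admissible for a loop $\Gamma$ of period $N$, our building block is
\[
 U_{\Gamma,r}(t,x)=mr\sum_{i=0}^{N-1}U\Big(mt,\frac{x-\Gamma(t+i)}r\Big).
\]
The summands have disjoint supports. This field is divergence-free, has period one in time, vanishes along $\Gamma$, and satisfies
\begin{equation}\label{eq:block}
 |U_{\Gamma,r}|\le Ca\,\omega(r),\qquad\Lip U_{\Gamma,r}(t,\cdot)\le Ca\Lambda(r),\qquad(U_{\Gamma,r})^{\Gamma,I}=U\ \text{ on }[0,1]\times B_K.
\end{equation}

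\section{Averaging by small translations}\label{sec:averaging}
We first select scales at which the rescaled moduli are equicontinuous. Throughout this section, except in Lemma~\ref{lemma:GG}, we assume \eqref{eq:weak}. Decreasing $\alpha$, we may suppose that $\alpha\le3/4$.

\begin{lemma}\label{lemma:scales}
There is a sequence $r_k\to0$ such that $\omega_k(u)\coloneqq\omega(ur_k)/\omega(r_k)$ satisfies
\begin{equation}\label{eq:below}
 \omega_k(u)\le u^\alpha\qquad\text{for }1/k\le u\le1.
\end{equation}
If $\limsup_{s\to0}\omega(s)/s^{3/4}=\infty$, we may also require
\begin{equation}\label{eq:above}
 \omega_k(u)\le u^{3/4}\qquad\text{for }1\le u\le1/r_k.
\end{equation}
\end{lemma}

\begin{proof}
Let $g(s)=\omega(s)/s^\alpha$ and $0<\delta\le1/k$. Choose $s_0<\delta$ with $g(s_0)<g(\delta)/k$, and let $r_k$ maximize $g$ on $[s_0,\delta]$. Concavity gives $g(r_k)\le g(s_0)r_k/s_0$, so $r_k>ks_0$, and \eqref{eq:below} follows. Under the additional assumption we can choose $\delta$ so that it maximizes $\omega(s)/s^{3/4}$ on $[\delta,1]$. For $s\in[r_k,\delta]$ we have $\omega(s)\le(s/r_k)^\alpha\omega(r_k)\le(s/r_k)^{3/4}\omega(r_k)$, and the choice of $\delta$ extends the last bound to $s\in[\delta,1]$.
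\end{proof}

Given an integer $n\ge2$ and $R\ge1$, let $Z_0,\dots,Z_{n-1}$ be independent and uniformly distributed in $[-R,R]^d$. Define a random path $\zeta\colon[0,1]\to\R^d$ by
\[
 \zeta\Big(\frac{i+u}n\Big)=\min\{1,nu,n(1-u)\}\,Z_i,\qquad u\in[0,1],\quad i=0,\dots,n-1.
\]
It equals $Z_i$ on all but a fraction $2/n$ of $[i/n,(i+1)/n]$, and
\begin{equation}\label{eq:zeta}
 \zeta(0)=\zeta(1)=0,\qquad|\zeta|\le\sqrt d\,R,\qquad|\zeta'|\le\sqrt d\,Rn^2.
\end{equation}
It is important that the number $n$ in the next lemma does not depend on $R$.

\begin{lemma}\label{lemma:LLN}
Given $D,M\ge1$ and $\theta,\beta\in(0,1)$, there are $n$ and $k_0$ such that the following holds for all $k\ge k_0$ and $R\ge1$. Let $F\colon[0,1]\times\R^d\to\R^d$ be Borel with $|F(s,z)-F(s,z')|\le D\omega_k(|z-z'|)$, and set
\[
 G(s,y)=F(s,\zeta(s)+y)-F(s,\zeta(s)),\qquad\bar G(s,y)=\fint_{[-R,R]^d}\big(F(s,z+y)-F(s,z)\big)\,dz.
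\]
Then $\Lip\bar G(s,\cdot)\le\sqrt d\,D\,\omega_k(R)/R$, and $\|G-\bar G\|_{M,M}\le\theta$ with probability at least $1-\beta$.
\end{lemma}

\begin{proof}
The derivative $\partial_{y_j}\bar G$ is $(2R)^{-1}$ times the difference of the averages of $F$ over two opposite faces of $y+[-R,R]^d$. It is therefore bounded by $D\omega_k(2R)/(2R)\le D\omega_k(R)/R$.

Both $G$ and $\bar G$ have modulus $D\omega_k$ in $y$, and they are bounded by $DM$ on $B_M$. Choose $\kappa\in(0,1)$ with $2D\kappa^\alpha\le\theta/4$, and $k_0\ge1/\kappa$. Let $\mathcal Y$ be a finite $\kappa$-dense subset, for the uniform norm, of the set of $M$-Lipschitz curves in $B_M$. Let $\mathcal S$ be a finite $\theta/(8DM)$-dense subset of $[0,1]$. By \eqref{eq:below},
\[
 \|G-\bar G\|_{M,M}\le\frac\theta2+\max_{s\in\mathcal S,\,y\in\mathcal Y}\Big|\int_0^s(G-\bar G)(u,y(u))\,du\Big|.
\]
Replacing $\zeta$ by the step function with values $Z_i$ changes each of these integrals by at most $4DM/n$, which is less than $\theta/4$ for large $n$. After this replacement each integral is a sum of $n$ independent centered random vectors of norm at most $2DM/n$. By Chebyshev's inequality, the probability that one of the integrals exceeds $\theta/4$ in norm is at most $64D^2M^2\,\#\mathcal S\,\#\mathcal Y/(n\theta^2)$. This is less than $\beta$ for large $n$.
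\end{proof}

\begin{lemma}\label{lemma:shake}
Let $a\in(0,1]$, $L,M\ge1$ and $\theta\in(0,1)$. The following holds for all large $k$, with $r=r_k$ and $m$ as in \eqref{eq:m}. For every field $f$ with $\|f\|_\infty\le L$, every continuous curve $\sigma$ and every window $I$, there is a Lipschitz $\xi\colon I\to\R^d$, vanishing at the endpoints of $I$, such that
\[
 |\dot\xi|\le\theta\qquad\text{and}\qquad\|f^{\sigma+\xi,I}\|_{K,M}\le\theta.
\]
\end{lemma}

\begin{proof}
We may assume $M\ge K$. The field $F=f^{\sigma,I}$ satisfies the hypothesis of Lemma~\ref{lemma:LLN} with $D=L/a$. Let $n$ be given by that lemma for $D$, $M$, $\theta/2$ and $\beta=1/2$. Set
\[
 \eta=\frac\theta{2\sqrt d\,n^2},\qquad R=\frac\eta{\omega(r)},\qquad\xi(t)=r\zeta(s),
\]
where $\zeta$ is a realization with $\|G-\bar G\|_{M,M}\le\theta/2$. Note that $R\ge1$ for large $k$. Then $f^{\sigma+\xi,I}=G$, and $|\dot\xi|\le mr\sqrt d\,Rn^2\le\theta$ by \eqref{eq:zeta}. Since $\eta$ does not depend on $k$ and $\Lambda(r_k)\to\infty$,
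\[
 \frac{\omega_k(R)}R=\frac1\eta\,\omega\Big(\frac\eta{\Lambda(r_k)}\Big)\to0\qquad\text{as }k\to\infty.
\]
As $\bar G(s,0)=0$, it follows that $|\bar G|\le\theta/2$ on $B_K$ for large $k$.
\end{proof}

For H\"older exponents above $1/2$, a single translation regularizes all scales at once. We use the following special case of \cite[Theorem 1.4(iii)]{GG25}. Let $H\in(1,2)$, and let $B^H$ be the primitive of a $d$-dimensional fractional Brownian motion of Hurst index $H-1$. Let $1-\frac1{2H}<\alpha<1$ and $b\in L^2([0,1];C^\alpha(\R^d;\R^d))$. Then, almost surely, the equation
\[
 X_t(x)=x+\int_0^tb(u,X_u(x))\,du+B^H_t,\qquad t\in[0,1],
\]
is solved by a flow of $C^1$ diffeomorphisms of $\R^d$, with $X$ and $\nabla X$ continuous in $(t,x)$.

\begin{lemma}\label{lemma:GG}
Suppose that $\omega(s)=O(s^\alpha)$ for some $\alpha>1/2$. For all $b\in L^\infty_{\per}C_\omega$ and $\eps>0$ there is a $1$-periodic $e\colon\R\to\R^d$ with $|e|<\eps$ such that $b+e$ generates a flow whose maps $X_t$, $t\in[0,1]$, are uniformly bi-Lipschitz.
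\end{lemma}

\begin{proof}
Take $H$ close to $1$. A centered Gaussian measure on $C([0,1];\R^d)$ charges every ball around the origin. We can therefore fix a realization with $|\dot B^H|<\eps$ for which the flow $X$ above exists. Let $e=\dot B^H$ on $[0,1)$. The maps $X_t$ move points by a bounded amount and are bi-Lipschitz on bounded sets, uniformly in $t$.

Let $x$ be any trajectory of $b+e$ on $[0,1]$ and put $z(t)=X_t^{-1}(x(t))$. The trajectories $t'\mapsto x(t')$ and $t'\mapsto X_{t'}(z(t))$ meet at time $t$, so they differ by $O(|t'-t|^{1+\alpha})$. Thus $|z(t')-z(t)|=o(|t'-t|)$, and $z$ is constant. Hence $b+e$ generates the flow $X$. By uniqueness $X$ commutes with integer translations and descends to $\T^d$.
\end{proof}

\section{Closing lemma}\label{sec:closing}

\begin{lemma}\label{lemma:closing}
Let $1\le p\le\infty$ and let $\omega$ be a non-Lipschitz modulus.
\begin{enumerate}
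\item The uniformly Lipschitz fields having a loop as a trajectory are dense in $L^p_{\per}c_\omega$.
\item If \eqref{eq:weak} holds, the fields in $L^\infty_{\per}C_\omega$ having a loop as a trajectory are dense in $L^p_{\per}C_\omega$.
\end{enumerate}
\end{lemma}

It suffices to produce a trajectory with an integer period, which we call a periodic trajectory. Indeed, among all periodic trajectories of a bounded field, one with the least period $N$ is a loop: if $\gamma(t+i)=\gamma(t)$ with $0<i<N$, repeating $\gamma|_{[t,t+i]}$ gives a shorter one. We will create periodic trajectories by the following surgery.

\begin{lemma}\label{lemma:surgery}
Let $x$ be a trajectory of $b\in L^\infty_{\per}C_\omega$, let $i<j$ be integers, $I=[t_0,t_1]\subseteq[0,1]$ and $0<\delta\le1/8$. Suppose that a Lipschitz curve $\Gamma\colon I\to\T^d$ joins $x(t_0+j)$ to $x(t_1+i)$ and satisfies, on $I$,
\[
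 |\dot\Gamma-b(t,\Gamma)|\le A\delta,\qquad\metric(\Gamma(t),x(t+l))\ge2\delta\quad\text{for all integers }i<l<j.
\]
Then there is a uniformly Lipschitz, divergence-free $S$ with $\|S\|_\infty\le CA/\Lambda(\delta)$ such that $b+S$ has a periodic trajectory.
\end{lemma}

\begin{proof}
Let $e(t)=\dot\Gamma(t)-b(t,\Gamma(t))$. Put $S(t,z)=P[e(t)]((z-\Gamma(t))/\delta)$ for $t\in I$ and $S=0$ for $t\in[0,1]\setminus I$, and extend periodically. The norm is estimated by \eqref{eq:bump}. The curve that follows $\Gamma(\cdot-i)$ on $I+i$ and then $x$ on $[t_1+i,t_0+j]$ is a trajectory of $b+S$, and it starts and ends at $x(t_0+j)$.
\end{proof}

The next lemma uses a closest return, as in \cite[Lemma 4.1]{JM26}.

\begin{lemma}\label{lemma:bilip}
Let $b\in L^\infty_{\per}C_\omega$. Suppose that on some interval $[0,\tau]$, $0<\tau\le1$, its trajectories are given by a flow $X_t$ of $A$-bi-Lipschitz maps. Then there are uniformly Lipschitz, divergence-free fields $S$ with $\|S\|_\infty$ arbitrarily small such that $b+S$ has a periodic trajectory.
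\end{lemma}

\begin{proof}
Take a trajectory $x$ and a closest pair $x(i),x(j)$, $i<j$, among $x(0),\dots,x(T)$. Their distance $\rho$ tends to $0$ as $T\to\infty$, and if $\rho=0$ we take $S=0$. Otherwise let $y\colon[0,\tau]\to\T^d$ run at constant speed along the segment from $x(j)$ to $x(i)$, and set $\Gamma(t)=X_t(y(t))$. The points $x(l)$, $i<l<j$, are at distance at least $\rho/2$ from the segment, so $\metric(\Gamma(t),x(t+l))\ge\rho/(2A)$. Moreover,
\[
 \Gamma(t')-\Gamma(t)=X_{t'}(y(t'))-X_{t'}(y(t))+\int_t^{t'}b(u,\Gamma(u))\,du+o(|t'-t|),
\]
so $|\dot\Gamma-b(t,\Gamma)|\le A\rho/\tau$ almost everywhere. Lemma~\ref{lemma:surgery} with $\delta=\rho/(4A)$ gives $\|S\|_\infty\le CA^2/(\tau\Lambda(\delta))$, which tends to $0$ as $T\to\infty$.
\end{proof}

The following lemma is needed only when $p=\infty$ and Lemma~\ref{lemma:GG} is not available. We cannot average $b$ everywhere at once, but we can arrange that every trajectory sees an averaged field at least half of the time.

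\begin{lemma}\label{lemma:rough}
Assume \eqref{eq:weak} and $\limsup_{s\to0}\omega(s)/s^{3/4}=\infty$. For all $b\in L^\infty_{\per}C_\omega$ and $a\in(0,1]$ there is a uniformly Lipschitz, divergence-free $S$ with $\|S\|_\infty\le Ca$ such that $b+S$ has a periodic trajectory.
\end{lemma}

\begin{proof}
Let $r=r_k$ satisfy \eqref{eq:below} and \eqref{eq:above}, and let $m$ be as in \eqref{eq:m}. Partition $\T^d$ into equal cubes, called \emph{cells}, of side between $r/2$ and $r$. For a cell $\Omega$, let $\Omega^*$ be its closed $3\sqrt d\,r$-neighborhood. Fix an integer $\ell=\ell(d)$ such that no point lies in more than $\ell/4$ of the sets $\Omega^*$. Set
\[
 \lambda=4\sqrt d,\qquad\delta=\tfrac1{16}(3/4)^\ell r,\qquad D=\max\{1,\|b\|_\infty/a\}.
\]
Choose $\theta\in(0,1/2)$ so that $\theta'\coloneqq(4\lambda+8)\theta$ satisfies $3\theta'<2\delta/r$ and $D(\theta')^\alpha\le1$. Then choose $R\ge1$ with $\sqrt d\,DR^{-1/4}\le\theta$. Below we choose $M$, $\beta$ and $n$, in this order. None of $\theta,R,M,\beta,n$ depends on $k$, which is taken large at the end. By \eqref{eq:above} we have $\Lambda(r)\ge\omega(1)r^{-1/4}$, so we may assume $m\ge\log(2/r)$.

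\textbf{Choice of the translation:} For the $m$ windows $I\subseteq[0,1]$ take independent copies $\zeta_I$ of $\zeta$. Set $\xi(t)=r\zeta_I(s)$ on $I$, extend periodically, and let $\tilde b=b+\dot\xi$. By \eqref{eq:zeta}, $|\dot\xi|\le a$ for large $k$. For each pair $(I,\Omega)$ fix a trajectory $c_{I,\Omega}$ of $b$ on $I$ starting at the center of $\Omega$, and put $F=b^{c_{I,\Omega},I}$. In the coordinate $y$ given by $x=c_{I,\Omega}(t)+\xi(t)+ry$, the trajectories of $\tilde b$ on $I$ are the solutions of
\begin{equation}\label{eq:forced}
 y'=F(s,\zeta_I(s)+y)+e
\end{equation}
with $e=0$. Call $(\bar y,y)$ a \emph{close pair} if:
\begin{itemize}
\item $\bar y$ solves \eqref{eq:forced} with $e=0$, and $|\bar y(0)|\le\lambda$;
\item $y$ solves \eqref{eq:forced} with a constant $e\in B_\lambda$, and $|y(s_0)-\bar y(s_0)|\le\lambda$ for some $s_0\in[0,1]$.
\end{itemize}
Since $|F(s,z)|\le D(1+|z|)$, Gr\"onwall's inequality gives $M=M(d,D,R)\ge1$ such that both members of any close pair are $M$-Lipschitz curves in $B_M$.

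Let $A=(18M)^d$ and $\beta=(4A)^{-2}$, and let $n$ be given by Lemma~\ref{lemma:LLN}. Call $(I,\Omega)$ \emph{good} if $\|G-\bar G\|_{M,M}\le\theta$ for the corresponding $F$ and $\zeta_I$. This event depends only on $\zeta_I$ and has probability at least $1-\beta$. By \eqref{eq:above} and the choice of $R$ we have $\Lip\bar G\le\theta$. Hence, if $(I,\Omega)$ is good, the difference $u=y-\bar y$ of a close pair satisfies
\[
 |u(s)-u(s_0)-(s-s_0)e|\le4\theta+\theta\sup|u|.
\]
This gives first $\sup|u|\le4\lambda+4$, and then
\begin{equation}\label{eq:parallel}
 |u(s)-u(s_0)-(s-s_0)e|\le\theta'\qquad\forall s\in[0,1].
\end{equation}

The \emph{itinerary} of a trajectory of $\tilde b$ on $[0,1]$ is the list of the $m$ pairs $(I,\Omega)$ such that it starts the window $I$ in the cell $\Omega$. A trajectory starting $I$ in $\Omega$ ends within $Mr$ of the endpoint of $c_{I,\Omega}$, which leaves at most $(6M)^d$ possibilities for the next cell. All itineraries therefore belong to a deterministic family of at most $(2/r)^d(6M)^{dm}\le A^m$ lists. By independence, a given list has $m/2$ or more pairs that are not good with probability at most $2^m\beta^{m/2}$. Since $A^m2^m\beta^{m/2}=2^{-m}<1$, we can fix a realization for which at least half of the pairs in every itinerary are good.

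\textbf{Choice of a return:} Fix a trajectory $x$ of $\tilde b$ and an integer $T\ge4(2/r)^d$. There is a window $I\subseteq[0,1]$ such that at least half of the points $x_i=x(t_I+i)$, $0\le i<T$, lie in cells $\Omega$ with $(I,\Omega)$ good. Let $\nu(E)=\#\{0\le i<T:x_i\in E\}$. Summing over the good cells with $\nu(\Omega)\ge2$, we get
\[
 \sum(\nu(\Omega)-1)\ge\frac T4,\qquad\sum\nu(\Omega^*)\le\frac{\ell T}4.
\]
So one of these cells satisfies $\nu(\Omega^*)\le\ell(\nu(\Omega)-1)$. For this cell there are $i<j$ with $x_i,x_j\in\Omega$ such that $x_l\in\Omega^*$ for at most $\ell$ indices $i<l<j$.

We now apply Pugh's selection procedure \cite{Pug67}, see also \cite{FHT21}. Start with $\rho=\sqrt d\,r$. If some $x_l$ with $i<l<j$ is within $3\rho/4$ of $x_i$, replace $(i,j,\rho)$ by $(i,l,3\rho/4)$. If instead some such $x_l$ is within $3\rho/4$ of $x_j$, replace it by $(l,j,3\rho/4)$. Since $\sum_{q\ge1}(3/4)^q=3$, all selected points lie in $\Omega^*$, so the procedure stops after at most $\ell$ steps. At that point $x_i\in\Omega^*$, $\metric(x_i,x_j)\le\rho\le\sqrt d\,r$ and $\rho\ge16\delta$. Moreover,
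\begin{equation}\label{eq:isolated}
 \dist(x_l,[x_i,x_j])\ge\rho/4\ge4\delta\qquad\forall\,i<l<j,
\end{equation}
where $[x_i,x_j]$ is the shortest segment from $x_i$ to $x_j$.

\textbf{Closing the orbit:} We use the coordinate $y$ of the good pair $(I,\Omega)$. Let $\bar y$ represent $x(\cdot+i)$, with $|\bar y(0)|\le\lambda$, and let $\Delta=(x_j-x_i)/r$, so that $|\Delta|\le\sqrt d$. Let $y$ solve \eqref{eq:forced} with $e=-\Delta$ and $y(0)=\bar y(0)+\Delta$. By \eqref{eq:parallel}, $|y(s)-\bar y(s)-(1-s)\Delta|\le\theta'$. The curve $\hat y(s)=y(s)-s(y(1)-\bar y(1))$ therefore satisfies
\[
 |\hat y(s)-\bar y(s)-(1-s)\Delta|\le2\theta',\qquad|\hat y'-F(s,\zeta_I+\hat y)|\le\sqrt d+\theta'+D\omega_k(\theta')\le\lambda,
\]
where we used \eqref{eq:below}. Thus $\Gamma=c_{I,\Omega}+\xi+r\hat y$ joins $x(t_I+j)$ to $x(t_I+1/m+i)$, and $|\dot\Gamma-\tilde b(t,\Gamma)|\le\lambda mr\le Cm\delta$.

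Suppose that $\metric(\Gamma(t),x(t+l))<2\delta$ for some $t=t_I+s_0/m\in I$ and $i<l<j$. Then a lift of $x(\cdot+l)$ is represented by a solution $y_l$ of \eqref{eq:forced} with $e=0$ and
\[
 |y_l(s_0)-\bar y(s_0)-(1-s_0)\Delta|<2\delta/r+2\theta'.
\]
So $(\bar y,y_l)$ is a close pair, and \eqref{eq:parallel} gives $|y_l(0)-\bar y(0)-(1-s_0)\Delta|<2\delta/r+3\theta'<4\delta/r$. This contradicts \eqref{eq:isolated}. Hence Lemma~\ref{lemma:surgery} applies to $\tilde b$ and yields a perturbation of norm at most $Cm/\Lambda(\delta)\le Ca$. Adding $\dot\xi$ to it gives $S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:closing}]
Part (i) follows from Lemma~\ref{lemma:bilip}. For (ii), let first $p<\infty$. Set $b$ to zero for $t\in[0,\tau]+\Z$ and at the times when $\|b(t,\cdot)\|_\omega>1/\tau$. The resulting fields converge to $b$ as $\tau\to0$, and Lemma~\ref{lemma:bilip} applies to them. Now let $p=\infty$. If $\omega(s)=O(s^{3/4})$, we combine Lemmas~\ref{lemma:GG} and~\ref{lemma:bilip}. Otherwise we use Lemma~\ref{lemma:rough}.
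\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:little}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Lemma~\ref{lemma:entropy}(iv). The last assertion follows from \eqref{eq:rate}, \eqref{eq:modulus} and Lemma~\ref{lemma:entropy}(iii).

Fix $b\in L^\infty_{\per}C_\omega$ and $a\in(0,1]$. We will construct $W$ with $\|W\|_\infty\le Ca$ such that \eqref{eq:rate} holds on a residual subset of the ball
\[
 \mathcal V=\Big\{w\in L^p_{\per}C_\omega:\|w-b-W\|_p<\frac{c_0a}{16K}\Big\}.
\]
This is enough. Indeed, every nonempty open set contains such a ball, so a maximal disjoint family of them has dense union. If \eqref{eq:rate} holds on $\bigcap_j\mathcal O_{j,\mathcal V}$, with each $\mathcal O_{j,\mathcal V}$ an open dense subset of $\mathcal V$, then it holds on the residual set $\bigcap_j\bigcup_{\mathcal V}\mathcal O_{j,\mathcal V}$, where the union runs over this family.

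\textbf{Construction of $W$:} For each $N$, choose a countable family of loops of period $N$ whose lifts are dense, in $W^{1,1}(0,N)$, among the lifts of all loops of period $N$. Let $\sigma_1,\sigma_2,\dots$ list the members of all these families, each one infinitely many times. We choose inductively a subsequence of the scales of Lemma~\ref{lemma:scales}, still denoted by $r_k$, such that the following hold with $m_k=\lceil a\Lambda(r_k)\rceil$.
\begin{enumerate}
\item For $k\ge2$, $\omega(r_k)\le2^{-k}\omega(r_{k-1})$ and $\Lambda(r_k)\ge2^k\Lambda(r_{k-1})$.
\item There is a Lipschitz $\xi_k\colon\R\to\R^d$ with the same period as $\sigma_k$, vanishing on $\frac1{m_k}\Z$, such that $|\dot\xi_k|\le1/k$ and the curve $\Gamma_k=\sigma_k+\xi_k$ satisfies $\|b^{\Gamma_k,I}\|_{K,k}\le1/k$ for every window $I$. Here the windows and the rescaling are those of $(m_k,r_k)$.
\item The curve $\Gamma_k$ is a loop, and $r_k$ is admissible for it.
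\end{enumerate}
Every sufficiently small scale of Lemma~\ref{lemma:scales} can serve as $r_k$. Property (ii) comes from Lemma~\ref{lemma:shake}, applied on each window of a period, and (iii) follows from $|\xi_k|\le1/m_k$.

Set $W_k=U_{\Gamma_k,r_k}$ and $W=\sum_kW_k$. By \eqref{eq:block} and (i), the series converges uniformly, $|W|\le Ca$, and for all $u>0$
\[
 \osc_uW\le Ca\sum_{r_k\le u}\omega(r_k)+Ca\,u\sum_{r_k>u}\Lambda(r_k)\le Ca\,\omega(u).
\]
Hence $\|W\|_\infty\le Ca$. In the same way,
\[
 \osc_{Kr_k}(W-W_k)\le Ca\sum_{j>k}\omega(r_j)+Ca\,r_k\sum_{j<k}\Lambda(r_j)\le Ca\,2^{-k}\omega(r_k).
\]
Together with \eqref{eq:block} and (ii), this gives, for every window $I$ of length $1/m_k$,
\begin{equation}\label{eq:prepared}
 \|(b+W)^{\Gamma_k,I}-U\|_{K,k}\le\frac1k+C2^{-k}.
\end{equation}

\textbf{Lower bound on the entropy in $\mathcal V$:} It remains to prove the following claim.

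\begin{claim}\label{claim:dense}
For every $j\ge1$, the interior of the set of $w\in\mathcal V$ such that $h(w,r)\ge a\Lambda(r)/6$ for some $r<1/j$ is dense in $\mathcal V$.
\end{claim}

By Lemma~\ref{lemma:closing}(ii), it suffices to approximate a field $w\in\mathcal V$ with $\|w\|_\infty\le L$, for some $L\ge1$, that has a loop $\gamma$ as a trajectory. Let $N$ be the period of $\gamma$, and choose $\rho\le1/8$ such that its strands are always at least $5\rho$ apart. Put
\[
 q=w-b-W,\qquad M=\frac{KL}a+\sup|V|,
\]
and let $\mu\in(0,\rho/4)$ be arbitrary.

We first bend $\gamma$ onto one of the chosen loops by Lipschitz truncation, as in \cite{AF84}. Take a loop $\sigma$ of period $N$ from our family that is so close to $\gamma$ that $f=\sigma-\gamma\colon\R\to\R^d$ is $N$-periodic and $|f|\le\mu$. Let $O$ be the union of the bounded open intervals on which the average of $|\dot f|$ exceeds $\mu$. By the weak type estimate for the maximal function, taking $\sigma$ closer to $\gamma$ we can ensure that
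\[
 |O\cap[0,N]|\le\frac{c_0N}{32M}.
\]
The function $f$ is $\mu$-Lipschitz on $\R\setminus O$. Let $g$ be the continuous function that equals $f$ there and is affine on each component of $O$. Then $g$ is $N$-periodic, $|g|\le\mu$, $|\dot g|\le\mu$, and $\gamma+g=\sigma$ outside $O$.

Now take a large $k\ge\max\{M,1/\mu\}$ with $\sigma_k=\sigma$, and write $r=r_k$, $m=m_k$. Call a window $I$ \emph{active} if
\[
 \fint_I[q(t,\cdot)]_\omega\,dt\le\frac{c_0a}{4K}\qquad\text{and}\qquad|O\cap I|\le\frac{c_0}{8M}|I|,
\]
and \emph{passive} otherwise. By Markov's inequality, each of the two conditions fails for at most a quarter of the windows in $[0,N]$. So at least half of them are active. On each passive window, let $\xi_I$ be given by Lemma~\ref{lemma:shake} for the field $w$, the curve $\gamma+g$ and $\theta=c_0\mu$, the choice being $N$-periodic in $I$. Define
\[
 \Gamma=\begin{cases}\gamma+g+\xi_k&\text{on active windows,}\\ \gamma+g+\xi_I&\text{on passive windows $I$.}\end{cases}
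\]
This curve is $N$-periodic and Lipschitz, with $|\Gamma-\gamma|\le2\mu$ and $|\dot\Gamma-\dot\gamma|\le2\mu$. For large $k$ we have $2\mu+Kr\le\rho$, so $\Gamma$ is a loop and $r$ is admissible for it. By construction,
\begin{equation}\label{eq:passive}
 \|w^{\Gamma,I}\|_{K,M}\le c_0\mu\qquad\text{if $I$ is passive.}
\end{equation}
On an active window, $\Gamma=\Gamma_k$ outside $O$. Thus \eqref{eq:rescaledbound} and \eqref{eq:prepared} give, for large $k$,
\begin{equation}\label{eq:active}
\begin{aligned}
 \|w^{\Gamma,I}-U\|_{K,M}&\le\|w^{\Gamma,I}-w^{\Gamma_k,I}\|_{K,M}+\|q^{\Gamma_k,I}\|_{K,M}+\|(b+W)^{\Gamma_k,I}-U\|_{K,M}\\
 &\le2M\cdot\frac{c_0}{8M}+\frac Ka\cdot\frac{c_0a}{4K}+\frac1k+C2^{-k}\le c_0.
\end{aligned}
\end{equation}

Finally, we turn $\Gamma$ into a trajectory and add a weak saddle on the passive windows. Let $\chi$ be the indicator function of their union and let $e(t)=\dot\Gamma(t)-w(t,\Gamma(t))$. Set $v=w+S+Y$, where
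\[
 S(t,x)=\sum_{i=0}^{N-1}P[e(t+i)]\Big(\frac{x-\gamma(t+i)}\rho\Big),\qquad
 Y(t,x)=\mu mr\sum_{i=0}^{N-1}\chi(t+i)\,V\Big(\frac{x-\Gamma(t+i)}r\Big).
\]
Both fields are divergence-free and $1$-periodic, and in each sum the supports are disjoint. Within distance $Kr$ of $\Gamma(t)$ we have $S(t,\cdot)=e(t)$. Since $V(0)=0$, it follows that $\Gamma$ is a trajectory of $v$ and that
\[
 v^{\Gamma,I}=w^{\Gamma,I}+\mu\chi V,\qquad|v^{\Gamma,I}|\le M\qquad\text{on }[0,1]\times B_K.
\]
By \eqref{eq:passive}, \eqref{eq:active} and Lemma~\ref{lemma:horseshoe}, every $v'$ in a neighborhood of $v$ satisfies
\[
 h(v',r/2)\ge\frac m3\ge\frac{a\Lambda(r/2)}6,
\]
and $r/2<1/j$ for large $k$. As $\gamma$ is a trajectory of $w$, we have $|e|\le2\mu+L\omega(2\mu)$. Therefore \eqref{eq:bump} gives
\[
 \|v-w\|_p\le\|S\|_\infty+\|Y\|_\infty\le C\,\frac{\mu+L\omega(2\mu)}{\omega(\rho)}+C\mu.
\]
Since $L$ and $\rho$ do not depend on $\mu$, this tends to $0$ as $\mu\to0$. This proves Claim~\ref{claim:dense} and the theorem.
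\end{proof}

\begin{remark}
The field $W$ is Borel in $(t,x)$, but it need not be Bochner measurable as a map into the nonseparable space $C_\omega$. The conclusion $\lim_{r\to0}h(b,r)=\infty$ is generic in the subspace of Bochner measurable fields as well. To see this, repeat the proof of Claim~\ref{claim:dense} with $g=0$, with all windows declared passive, with $M=KL/a+\sup|U|$, and with $U_{\Gamma,r}$ in place of $Y$. This does not use $W$, and $\|U_{\Gamma,r}\|_\infty\le Ca$ with $a$ arbitrarily small. All the fields added here and in Lemma~\ref{lemma:closing} take values in the separable space $c_\omega$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:little}]
If $b'$ is uniformly Lipschitz with constant $L$, then $\int_0^1\osc_rb\,dt\le Lr+\|b-b'\|_1\,\omega(r)$. By Lemma~\ref{lemma:entropy}(iv), $h(b,r)=o(\Lambda(r))$ for all $b\in L^p_{\per}c_\omega$. The fields generating a flow are dense, and hence residual by Lemma~\ref{lemma:entropy}(ii).

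Let $b$ be uniformly Lipschitz with constant $L$, and let the loop $\gamma$ be a trajectory of $b$. Such fields are dense by Lemma~\ref{lemma:closing}(i). Given $a\in(0,1]$ and a small $r$, put $v=b+U_{\gamma,r}$. By \eqref{eq:bump} and \eqref{eq:block}, we have $\|v-b\|_p\le Ca$, the loop $\gamma$ is a trajectory of $v$, and $|v^{\gamma,I}-U|\le KL/m\le c_0$ on $[0,1]\times B_K$ for every window. By Lemma~\ref{lemma:horseshoe}, $h(w,r/2)\ge a\Lambda(r/2)/6$ for all $w$ near $v$. Since $\phi=o(\Lambda)$ and $\Lambda\to\infty$, it follows that for each $j$ the set
\[
 \{w:h(w,r)\ge j(1+\phi(r))\text{ for some }r<1/j\}
\]
has dense interior. We conclude by intersecting over $j$ and using Lemma~\ref{lemma:entropy}(iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

For part (ii) we need a function that oscillates as much as $\omega$ allows on every interval. We use a lacunary sequence of the kind introduced by Oskolkov \cite{Osk77}. Here $\osc(g,J)=\sup_Jg-\inf_Jg$.

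\begin{lemma}\label{lemma:takagi}
For every non-Lipschitz modulus $\omega$ there is a $1$-periodic $g\colon\R\to\R$ with $[g]_\omega<\infty$ and $\osc(g,J)\ge\omega(|J|)/240$ for all intervals $J$ with $|J|\le1$.
\end{lemma}

\begin{proof}
Let $s_0=1$, and let $s_{k+1}=1/n$, where $n$ is the least integer with $\omega(1/n)\le\omega(s_k)/9$ and $\Lambda(1/n)\ge9\Lambda(s_k)$. By minimality, $\omega(s_k)\le18\,\omega(s_{k+1})$ or $\Lambda(s_{k+1})\le18\Lambda(s_k)$. Hence
\begin{equation}\label{eq:lacunary}
 \omega(u)\le18\max\{\omega(s_{k+1}),u\Lambda(s_k)\}\qquad\forall u\in[s_{k+1},s_k].
\end{equation}
Set $g(x)=\sum_{k\ge0}\Lambda(s_k)\dist(x,s_k\Z)$. On an interval $J$ of length $u$, the $k$-th term oscillates by at most $\min\{u\Lambda(s_k),\omega(s_k)/2\}$. Summing geometric series gives $[g]_\omega<\infty$. If $u\le s_k$, the $k$-th term oscillates by at least $u\Lambda(s_k)/2$, so
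\[
 \osc(g,J)\ge\tfrac38u\Lambda(s_k)-\omega(s_{k+1}).
\]
For $u=s_k$ the right-hand side is at least $\omega(s_k)/4$. Now let $u\in[s_{k+1},s_k]$. Passing to a subinterval of length $s_{k+1}$ gives $\osc(g,J)\ge\omega(s_{k+1})/4$, and then the last display gives $5\osc(g,J)\ge\frac38u\Lambda(s_k)$. We conclude by \eqref{eq:lacunary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Since $L^\infty_{\per}C_\omega$ is dense in $L^p_{\per}C_\omega$, Lemma~\ref{lemma:GG} gives a dense set of fields generating a flow with Lipschitz time-one map. These have finite entropy \cite{Ito70,Bow71}. By Lemma~\ref{lemma:entropy}(ii), the fields generating a flow are then residual. For each $j$, the set
\[
 \{b:h(b,r)<\phi(r)/j\text{ for some }r<1/j\}
\]
is open by Lemma~\ref{lemma:entropy}(i), and it contains the dense set above. It remains to intersect over $j$.

(ii) Subtract a constant from the function $g$ of Lemma~\ref{lemma:takagi} so that $g(z_+)>0>g(z_-)$ for some $z_\pm\in\R$. Consider the open set of autonomous fields
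\[
 b(x)=(g(x_1),\dots,g(x_d))+q(x),\qquad\|q\|_\omega<\min\Big\{g(z_+),\,-g(z_-),\,\frac1{480\sqrt d}\Big\}.
\]
We show that every trajectory $x(t)$, lifted to $\R^d$, converges as $t\to\infty$. The coordinate $x_i$ can cross the levels $z_++\Z$ only upwards, and the levels $z_-+\Z$ only downwards. It is therefore bounded for $t\ge0$, and the interval $J_i=(\liminf x_i,\limsup x_i)$ has length at most $1$.

Suppose that the longest of these intervals, $J_i$, has length $u>0$. For large $T$, the set $E=x([T,\infty))$ has diameter at most $2\sqrt d\,u$. After time $T$, the coordinate $x_i$ takes each value $z\in J_i$ once with $\dot x_i\ge0$ and once with $\dot x_i\le0$. Hence $\inf_Eq_i\le-g(z)\le\sup_Eq_i$ for all $z\in J_i$, and so
\[
 \frac{\omega(u)}{240}\le\osc(g,J_i)\le[q]_\omega\,\omega(2\sqrt d\,u)\le2\sqrt d\,[q]_\omega\,\omega(u).
\]
This contradicts the bound on $q$. Thus all trajectories converge, and every recurrent point of $X^b_1$ is fixed. By the Poincar\'e recurrence theorem, every invariant probability measure is concentrated on fixed points and has zero metric entropy. The variational principle \cite[Theorem 8.6]{Wal82} gives $h_{\topo}(X^b_1)=0$.
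\end{proof}

\begin{thebibliography}{CHR26}

\bibitem[AF84]{AF84} E.~Acerbi and N.~Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.

\bibitem[Bow71]{Bow71} R.~Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{153} (1971), 401--414.

\bibitem[BS02]{BS02} M.~Brin and G.~Stuck, \emph{Introduction to dynamical systems}, Cambridge University Press, 2002.

\bibitem[CRV22]{CRV22} M.~Carvalho, F.~B.~Rodrigues and P.~Varandas, \emph{Generic homeomorphisms have full metric mean dimension}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 40--64.

\bibitem[CG16]{CG16} R.~Catellier and M.~Gubinelli, \emph{Averaging along irregular curves and regularisation of ODEs}, Stochastic Process. Appl. \textbf{126} (2016), 2323--2366.

\bibitem[CHR26]{CHR26} M.~Colombo, E.~Hess-Childs and K.~Rowan, \emph{Effective Lagrangian regularity and the uniqueness threshold for random H\"older velocity fields}, arXiv:2608.05931 (2026).

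\bibitem[FHT21]{FHT21} E.~de~Faria, P.~Hazard and C.~Tresser, \emph{Genericity of infinite entropy for maps with low regularity}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021); arXiv:1709.02431.

\bibitem[GG25]{GG25} L.~Galeati and M.~Gerencs\'er, \emph{Solution theory of fractional SDEs in complete subcritical regimes}, Forum Math. Sigma \textbf{13} (2025); arXiv:2207.03475.

\bibitem[Ger23]{Ger23} M.~Gerencs\'er, \emph{Regularisation by regular noise}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{11} (2023), 714--729.

\bibitem[Ito70]{Ito70} S.~Ito, \emph{An estimate from above for the entropy and the topological entropy of a $C^1$-diffeomorphism}, Proc. Japan Acad. \textbf{46} (1970), 226--230.

\bibitem[JM26]{JM26} C.~J.~P.~Johansson and G.~Mescolini, \emph{Topological entropy is generically infinite for non-Lipschitz velocity fields}, arXiv:2604.01077 (2026).

\bibitem[LW00]{LW00} E.~Lindenstrauss and B.~Weiss, \emph{Mean topological dimension}, Israel J. Math. \textbf{115} (2000), 1--24.

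\bibitem[Orl32]{Orl32} W.~Orlicz, \emph{Zur Theorie der Differentialgleichung $y'=f(x,y)$}, Bull. Acad. Polon. Sci. S\'er. A (1932), 221--228.

\bibitem[Osk77]{Osk77} K.~I.~Oskolkov, \emph{Approximation properties of summable functions on sets of full measure}, Mat. Sb. \textbf{103} (1977), 563--589.

\bibitem[Pug67]{Pug67} C.~C.~Pugh, \emph{The closing lemma}, Amer. J. Math. \textbf{89} (1967), 956--1009.

\bibitem[Wal82]{Wal82} P.~Walters, \emph{An introduction to ergodic theory}, Graduate Texts in Mathematics, vol.~79, Springer, 1982.

\bibitem[Yan80]{Yan80} K.~Yano, \emph{A remark on the topological entropy of homeomorphisms}, Invent. Math. \textbf{59} (1980), 215--220.

\bibitem[Yud63]{Yud63} V.~I.~Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. \textbf{3} (1963), 1032--1066.

\end{thebibliography}

\end{document}
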